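\documentclass[12pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin = 1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{res}[thm]{Result}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\FF}{\mathbb F}
\newcommand{\mc}{\mathcal C}
\newcommand{\ml}{\mathcal L}
\newcommand{\pts}{\mathcal P}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pg}{PG}
\DeclareMathOperator{\Tr}{Tr}

\title{Small weight codewords in Desarguesian planes and the Cayley--Bacharach property}
\author{Claude}
\date{Autonomous unpublished manuscript}

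\begin{document}

\maketitle

\begin{abstract}
We study the $p$-ary code spanned by the lines of $\pg(2,q)$, $q=p^h$.
For $q=p$ a large enough prime, Adriaensen, Sz\H onyi, and Weiner classified its codewords up to weight $5p-36$, and asked up to which weight every codeword is made of few lines and of odd codewords on these lines.
We show that this holds up to a weight exceeding $2p^2/9$: if $n \leq (p+4)/3$, then every codeword of weight less than $(n+1)(p+1-n)$ arises in this way from at most $n$ lines.
For $p \geq 7$ the bound on the weight is tight for each $n$, and for $p \equiv 1 \pmod 3$ the range of $n$ can be extended by at most one.

If $q$ is not prime, the same method shows that small weight codewords are linear combinations of few lines.
For $q=p^2$ it gives the tight bound $p^3+1$, and for odd $h \geq 3$ it improves the known bound by a factor of about $\sqrt p$.
\end{abstract}

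\section{Introduction}

This article is about the following question: how large can the weight of a codeword of a Desarguesian projective plane be before it stops being explained by a few lines?
We split the question in two.
First we ask when the support of a codeword lies on few lines, and then we ask which codewords live on a given set of lines.
The two parts are proved independently of each other.

\bigskip

In what follows, $p$ is a prime, $q=p^h$, and $\pts$ is the point set of $\pg(2,q)$.
Further notation is collected in Section \ref{Sec:Prelim}.

\subsection{Planes of prime order}

\begin{df}
For a line $\ell$ of $\pg(2,q)$, let $\chi_\ell : \pts \to \FF_p$ be the function which is $1$ on $\ell$ and $0$ elsewhere.
The code $\mc(2,q)$ is the $\FF_p$-vector space spanned by all $\chi_\ell$.
The \emph{support} $\supp(c)$ of a codeword $c$ consists of the points where $c$ is non-zero, and its size is the \emph{weight} $\wt(c)$.
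\end{df}

We speak of a linear combination of lines when we mean a linear combination of the functions $\chi_\ell$.
For $p \geq 5$, every codeword of $\mc(2,p)$ of weight less than $3p-3$ is a linear combination of at most two lines \cite{Bag17}.
At weight $3p-3$ a codeword of a different kind appears, found by Bagchi \cite{Bag12} and by De Boeck and Vandendriessche \cite[Example 10.3.4]{DB}.
Adriaensen, Sz\H onyi, and Weiner \cite{ASW} placed it in the following family.

\begin{df}[{\cite[Definition 1.16]{ASW}}]
Let $\ell_1,\dots,\ell_n$ be lines through a point $P$.
An \emph{odd codeword} on these lines is a codeword which vanishes outside their union and is non-constant on each of the sets $\ell_i \setminus \{P\}$.
\end{df}

All odd codewords of $\mc(2,p)$ are given by explicit polynomials in \cite[Theorem 4.2]{ASW}.
Sz\H onyi and Weiner \cite{SW} had classified the codewords of $\mc(2,p)$ up to weight $\max\{3p+1,4p-22\}$ for $p \geq 19$.
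To our knowledge, the strongest classification to date is the following.

\begin{res}[{\cite[Theorem 1.18]{ASW}}]
\label{Res:ASW}
Let $p \geq 37$ be prime.
A codeword of $\mc(2,p)$ of weight at most $\max\{4p+3,5p-36\}$ is of one of the following types:
\begin{enumerate}
\item a linear combination of at most 4 lines,
\item a linear combination of one line and an odd codeword on 3 lines,
\item an odd codeword on 4 lines.
\end{enumerate}
\end{res}

These types have a common description.

\begin{df}
Let $\ml$ be a set of lines.
A codeword is \emph{built on $\ml$} if it is a linear combination of lines of $\ml$ and of odd codewords on concurrent subsets of $\ml$.
\end{df}

The third open problem in \cite[\S 7]{ASW} asks up to which weight every codeword of $\mc(2,p)$ is built on a small set of lines.
Our main theorem replaces the linear bound of Result \ref{Res:ASW} by a quadratic one.

\begin{thm}
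\label{Thm:Prime}
Let $p$ be prime and let $n$ be an integer with $0 \leq n \leq \frac{p+4}3$.
If $c \in \mc(2,p)$ and
\[
\wt(c) < (n+1)(p+1-n),
\]
then $c$ is built on a set of $t \leq n$ lines, where $t(p+2-t) \leq \wt(c) \leq tp+1$.
\end{thm}

For the largest admissible $n$, the bound exceeds $2p^2/9$.
For instance, if $p=101$, then Result \ref{Res:ASW} reaches weight $469$ and Theorem \ref{Thm:Prime} reaches weight $2411$.
The case $n=4$ gives the exact range in which the list of Result \ref{Res:ASW} is complete.

\begin{crl}
\label{Crl:Four}
Let $p \geq 11$ be prime.
Every codeword of $\mc(2,p)$ of weight at most $5p-16$ is of one of the three types in Result \ref{Res:ASW}.
There is a codeword of weight $5p-15$ which is not.
\end{crl}

Both hypotheses of Theorem \ref{Thm:Prime} are essentially best possible.
For $p \geq 7$, the bound on the weight is tight for every $n$.
If $p \equiv 1 \pmod 3$ and $p \geq 19$, then the statement is false for $n = \frac{p+8}3$, because there is a codeword of weight $\frac29(p-1)(p+8)$ whose support cannot be covered by fewer than $\frac23(p-1)$ lines.
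For $p=13$, it is false already for $n = \frac{p+5}3$.
The examples are given in Section \ref{Sec:Sharp}.

\subsection{Planes of non-prime order}

If $h \geq 2$, odd codewords do not show up among the small weights.

\begin{res}[{\cite[Theorem 4.3]{SW}}]
\label{Res:SW}
Let $q = p^h > 27$ with $h \geq 2$, and let $c \in \mc(2,q)$.
Assume that $\wt(c) < \frac{(p-1)(p-4)(p^2+1)}{2p-1}$ if $h=2$, and that $\wt(c) < (\lfloor \sqrt q \rfloor+1)(q+1-\lfloor \sqrt q \rfloor)$ if $h>2$.
Then $c$ is a linear combination of $\ceil{\wt(c)/(q+1)}$ lines.
\end{res}

This is tight for even $h \geq 4$.
We improve it for the other exponents.
Put
\begin{equation}
\label{Eq:nq}
n_q = \begin{cases}
\sqrt q & \text{if $h$ is even,} \\[1mm]
\floor{\dfrac{q+3\sigma+1}{\sigma+2}}, \text{ where } \sigma = \sqrt{q/p}, & \text{if $h$ is odd.}
\end{cases}
\end{equation}
In particular, $n_p = \floor{\frac{p+4}3}$.

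\begin{thm}
\label{Thm:NonPrime}
Let $q=p^h$ with $h \geq 2$, and let $n$ be an integer with $0 \leq n \leq n_q$.
Every codeword of $\mc(2,q)$ of weight less than $(n+1)(q+1-n)$ is a linear combination of at most $n$ lines.
\end{thm}

For $h=2$, this raises the bound from about $p^3/2$ to $p^3+1$, which is tight.
For odd $h \geq 3$, the bound grows from about $q\sqrt q$ to about $q \sqrt{pq}$, and for $h=3$ this is asymptotically tight.
For even $h \geq 4$, we recover the bound of Result \ref{Res:SW}.

\subsection{From codewords to curves and lines}

Theorems \ref{Thm:Prime} and \ref{Thm:NonPrime} follow from two statements.
The first one improves \cite[Theorem 4.2]{SW}, which covers the support by few lines when $q>17$ and $\wt(c) < \sqrt{q/2}\,(q+1)$.

\begin{thm}
\label{Thm:Cover}
Let $n$ be an integer with $0 \leq n \leq n_q$, and let $c \in \mc(2,q)$ have weight less than $(n+1)(q+1-n)$.
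Then $\supp(c)$ is covered by $t \leq n$ lines, each of which contains at least $q+2-t$ points of $\supp(c)$ that lie on none of the others.
\end{thm}

The second one has no hypothesis on the weight or on the configuration of the lines.
For a set of lines $\ml$, let $\mc_\ml$ be the space of all codewords whose support is covered by $\ml$, and let $m_P$ be the number of lines of $\ml$ through the point $P$.

\begin{thm}
\label{Thm:Lines}
Let $\ml$ be a set of $n$ lines in $\pg(2,q)$.
\begin{enumerate}
\item If $q=p$, then every codeword of $\mc_\ml$ is built on $\ml$.
If also $n \leq p+1$, then
\[
\dim \mc_\ml = n + \sum_{P \,:\, m_P \geq 3} \binom{m_P-1}2.
\]
\item If $n \leq \frac qp+1$, then every codeword of $\mc_\ml$ is a linear combination of the lines of $\ml$.
\end{enumerate}
\end{thm}

For concurrent lines, this is contained in \cite[Corollary 4.4, Proposition 4.7]{ASW}, and sets of four lines in $\pg(2,p)$ are treated in \cite[\S 5]{ASW}.
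Part (1) has a counterpart for complex line arrangements, where Dimca \cite{Dimca} showed that the logarithmic derivations of high degree are spanned by derivations attached to the multiple points.
Our proof does not use derivations.

\bigskip

The proof of Theorem \ref{Thm:Cover} starts from the observation that the support of a codeword has the Cayley--Bacharach property for curves of degree $q-1$.
Small sets with this property lie on curves of low degree, by a result of Lopez and Pirola \cite[Lemma 2.5]{LP}; see also Ellia and Peskine \cite{EP}.
Applying this result to one component at a time, a device also found in \cite{LSU}, we see that every component of the curve has many rational points.
The St\"ohr--Voloch bound \cite{SV} then forces the components to be lines.

Both tools have been used on related problems.
Couvreur \cite{Cou} studied the minimum distance of dual evaluation codes through point sets that impose dependent conditions on forms.
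Voloch \cite{Vol90,Vol91} applied the St\"ohr--Voloch bound to complete arcs, where it gives similar gains for prime and for non-square orders.

\subsection{Structure of the paper}

Section \ref{Sec:Prelim} fixes notation and states the results that we import.
Theorem \ref{Thm:Cover} is proved in Section \ref{Sec:Cover}, and Theorem \ref{Thm:Lines} in Section \ref{Sec:Lines}.
Section \ref{Sec:Small} combines them into the classification of small weight codewords.
Section \ref{Sec:Sharp} examines how tight the bounds are, and Section \ref{Sec:Conclusion} lists what is left open.

\section{Preliminaries}
\label{Sec:Prelim}

Let $K$ be the algebraic closure of $\FF_q$.
A \emph{form} is a homogeneous polynomial.
We write $R_j$ for the space of forms of degree $j$ in $R = K[X,Y,Z]$, with $R_j = 0$ for $j<0$.
Thus $\dim R_j = \frac12(j+1)(j+2)$ for all $j \geq -2$.
The zero set of a form $G$ in $\pg(2,K)$ is denoted by $V(G)$.

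We fix a coordinate vector for each point of $\pg(2,K)$, with entries in $\FF_q$ if the point belongs to $\pts$.
This gives a meaning to the value $F(P)$ of a form $F$ at a point $P$.
If $P \in \pts$ and $\deg F = q-1$, this value does not depend on the choice of the vector over $\FF_q$.

\begin{res}[{\cite[Theorem 5.2.3]{DGM}}]
\label{Res:DGM}
A function $\pts \to \FF_p$ belongs to $\mc(2,q)$ if and only if it is the sum of a constant and a function $P \mapsto F(P)$, with $F$ a form of degree $q-1$ over $\FF_q$.
\end{res}

In particular, every form of degree $p-1$ over $\FF_p$ defines a codeword of $\mc(2,p)$.
We use Result \ref{Res:DGM} only to construct codewords.
All restrictions on codewords will come from the following well-known relations.

\begin{lm}
\label{Lm:Orth}
Let $F \in R_{q-1}$.
Then $\sum_{P \in \ell} F(P) = 0$ for every line $\ell$ of $\pg(2,q)$.
Hence $\sum_{P \in \pts} c(P)F(P) = 0$ for every $c \in \mc(2,q)$.
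\end{lm}

\begin{proof}
We may assume that $\ell$ is the line $Z=0$.
Write $F(X,Y,0) = \sum_{i=0}^{q-1} a_i X^{q-1-i}Y^i$.
The sum $\sum_{y \in \FF_q} y^i$ equals $0$ for $0 \leq i<q-1$ and $-1$ for $i=q-1$.
So $F(0,1,0) + \sum_y F(1,y,0) = a_{q-1} - a_{q-1} = 0$.
The second statement follows by linearity.
\end{proof}

We need the St\"ohr--Voloch bound for plane curves; for this formulation, see also \cite[\S 1]{BH}.

\begin{res}[{\cite{SV}}]
\label{Res:SV}
Consider an absolutely irreducible plane curve over $\FF_q$ of degree $d \geq 2$ and genus $g$, whose non-singular model has $N'$ points over $\FF_q$.
Then
\[
2N' \leq \nu(2g-2) + (q+2)d,
\]
where $\nu$, the Frobenius order of the curve, satisfies $\nu \in \{1,p,p^2,\dots\}$ and $\nu \leq d$.
\end{res}

\begin{crl}
\label{Crl:SV}
If the curve in Result \ref{Res:SV} contains $N$ points of $\pg(2,q)$, then
\[
2N \leq d\,\big(\nu(d-3) + q+2\big).
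\]
\end{crl}

\begin{proof}
Let $\delta$ be the number of singular points.
Then $N \leq N'+\delta$ and $g + \delta \leq \frac12(d-1)(d-2)$.
Since $\nu \geq 1$, we obtain $2N \leq \nu(2g-2+2\delta) + (q+2)d \leq \nu d(d-3) + (q+2)d$.
\end{proof}

\section{Covering the support by lines}
\label{Sec:Cover}

\subsection{Sets with the Cayley--Bacharach property}

In this subsection, $S$ is a finite set of points in $\pg(2,K)$.
Let $I_j$ be the space of forms of degree $j$ that vanish on $S$.
Then $H_S(j) = \dim R_j - \dim I_j$ is the dimension of the space of functions on $S$ induced by $R_j$.

\begin{df}
Let $r \geq 0$.
The set $S$ \emph{satisfies $\mathrm{CB}(r)$} if there are non-zero scalars $w_P \in K$ such that $\sum_{P \in S} w_P F(P) = 0$ for all $F \in R_r$.
\end{df}

By Lemma \ref{Lm:Orth}, the support of a codeword of $\mc(2,q)$ satisfies $\mathrm{CB}(q-1)$.
The facts in the next lemma are standard.

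\begin{lm}
\label{Lm:CB}
Suppose that $S$ satisfies $\mathrm{CB}(r)$.
\begin{enumerate}
\item If $G$ is a form of degree $u \leq r$, then $S \setminus V(G)$ satisfies $\mathrm{CB}(r-u)$.
\item If $0 \leq i \leq r$, then $H_S(i) + H_S(r-i) \leq |S|$.
\item If $S \neq \emptyset$ and two coprime forms of degrees $a$ and $b$ vanish on $S$, then $r \leq a+b-3$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Use the scalars $w_P G(P)$.

(2) The subspaces of $K^S$ induced by $R_i$ and $R_{r-i}$ are orthogonal with respect to the non-degenerate bilinear form $(f,g) \mapsto \sum_P w_P f(P)g(P)$.

(3) The two forms $A$ and $B$ have finitely many common zeros.
Take a linear form $L$ which vanishes at none of them.
Then $A,B,L$ is a regular sequence, so the Hilbert series of $R/(A,B,L)$ is $(1-T^a)(1-T^b)/(1-T)^2$, a polynomial of degree $a+b-2$.
Hence, for $j \geq a+b-1$, every form of degree $j$ agrees on $S$ with an element of $LR_{j-1}$, which gives $H_S(j) = H_S(j-1)$.
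Since $H_S(j) = |S|$ for large $j$, the same is true for all $j \geq a+b-2$.
On the other hand, $\mathrm{CB}(r)$ implies that $H_S(r) < |S|$.
\end{proof}

The following bound is a form of the planar case of \cite[Lemma 2.5]{LP}.
We need it in positive characteristic, so we include a proof.

\begin{prop}
\label{Prop:Size}
Suppose that $S$ satisfies $\mathrm{CB}(r)$, and let $t$ be the least degree of a non-zero form vanishing on $S$.
If $s$ is an integer with $1 \leq s \leq t$ and $2s \leq r+3$, then
\[
|S| \geq s(r+3-s).
\]
\end{prop}

\begin{proof}
Put $j = \ceil{r/2}$.
We claim that
\begin{equation}
\label{Eq:Principal}
\dim I_i = \dim R_{i-t} \qquad \text{for } 0 \leq i \leq j.
\end{equation}
This is clear if $t>j$, so assume that $t \leq j$.
Let $G$ be the greatest common divisor of the forms in $I_j$, and let $u = \deg G$.
Then $I_j = GJ$ for a non-zero subspace $J$ of $R_{j-u}$ whose elements have no common factor.
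All forms of $J$ vanish on $S' = S \setminus V(G)$.

We show that $S'$ is empty.
If $u=j$, this holds because $J$ contains a non-zero constant.
If $u<j$, take a non-zero $A \in J$.
For each irreducible factor of $A$, its multiples in $J$ form a proper subspace of $J$.
As $K$ is infinite, some $B \in J$ avoids all these subspaces, and so is coprime to $A$.
If $S'$ were non-empty, parts (1) and (3) of Lemma \ref{Lm:CB} would give
\[
r-u \leq 2(j-u)-3 \leq r-2u-2,
\]
which is absurd.

Thus $G$ vanishes on $S$, and $u \geq t$.
If $i \leq j$ and $F \in I_i$, then $G$ divides both $X^{j-i}F$ and $Y^{j-i}F$, so $G$ divides $F$.
Therefore $I_i = GR_{i-u}$ for all $i \leq j$.
Taking $i=t$ shows that $u=t$, and \eqref{Eq:Principal} follows.

Now let $i$ be $j$ or $r-j$.
Then $s-2 \leq \frac{r-1}2 \leq i \leq j$, and therefore
\[
H_S(i) = \dim R_i - \dim R_{i-t} \geq \dim R_i - \dim R_{i-s} = \frac{s(2i+3-s)}2.
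\]
By Lemma \ref{Lm:CB} (2), $|S| \geq H_S(j) + H_S(r-j) \geq s(r+3-s)$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Cover}}

We first attach a curve to a codeword, and show that each of its components carries a large part of the support.

\begin{prop}
\label{Prop:Curve}
Let $n$ be an integer with $0 \leq n \leq q/2$, and let $c \in \mc(2,q)$ have weight less than $(n+1)(q+1-n)$.
Then $\supp(c)$ lies on a curve of degree $t \leq n$ without repeated components, such that each absolutely irreducible component, of degree $d$ say, has the following properties.
\begin{enumerate}
\item It is defined over $\FF_q$, and it contains at least $d(q+2-t)$ points of $\supp(c)$ that lie on no other component.
\item If $d \geq 2$, then its Frobenius order $\nu$ satisfies
\begin{equation}
\label{Eq:Key}
q+2 \leq 2t + \nu(d-3).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
The set $S = \supp(c)$ satisfies $\mathrm{CB}(q-1)$.
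Let $G$ be a non-zero form of least degree $t$ vanishing on $S$.
(If $c=0$, then $t=0$ and the curve is empty.)
Vanishing on $S$ amounts to linear equations over $\FF_q$ in the coefficients, so we can take $G \in \FF_q[X,Y,Z]$.
If $t \geq n+1$, then Proposition \ref{Prop:Size} with $s=n+1$ yields $|S| \geq (n+1)(q+1-n)$, a contradiction.
So $t \leq n$.

(1) Write $G = G_1G_2$, with $G_1$ irreducible over $K$ of degree $d$, and put $S_1 = S \setminus V(G_2)$.
By Lemma \ref{Lm:CB} (1), $S_1$ satisfies $\mathrm{CB}(r_1)$, where $r_1 = q-1-t+d$.
The form $G_1$ vanishes on $S_1$.
No non-zero form of smaller degree does, since its product with $G_2$ would contradict the minimality of $t$.
Moreover, $2d \leq r_1+3$, because $d+t \leq 2n \leq q$.
Proposition \ref{Prop:Size}, applied to $S_1$ with $s=d$, gives
\[
|S_1| \geq d(r_1+3-d) = d(q+2-t).
\]
In particular, $S_1$ is non-empty, so $G_1$ does not divide $G_2$.

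Scale $G_1$ so that one of its coefficients is $1$, and let $G_1'$ arise from $G_1$ by raising all coefficients to the power $q$.
Then $G_1'$ is an irreducible factor of $G$ which vanishes on $S_1$, so it does not divide $G_2$.
Hence $G_1' = G_1$, that is, $G_1$ is defined over $\FF_q$.

(2) By (1) and Corollary \ref{Crl:SV}, $2d(q+2-t) \leq d(\nu(d-3)+q+2)$, which is \eqref{Eq:Key}.
\end{proof}

\noindent{\bf Theorem \ref{Thm:Cover}.} {\it
Let $n$ be an integer with $0 \leq n \leq n_q$, and let $c \in \mc(2,q)$ have weight less than $(n+1)(q+1-n)$.
Then $\supp(c)$ is covered by $t \leq n$ lines, each of which contains at least $q+2-t$ points of $\supp(c)$ that lie on none of the others.}

\begin{proof}
We have $n \leq n_q \leq q$, and the product $(n+1)(q+1-n)$ is unchanged when $n$ is replaced by $q-n$.
So we may assume that $n \leq q/2$.
It suffices to show that all components of the curve from Proposition \ref{Prop:Curve} are lines.

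Suppose that a component has degree $d \geq 2$ and Frobenius order $\nu$, so that $\nu \leq d \leq t \leq n_q$.
As $2t \leq q$, inequality \eqref{Eq:Key} forces $d \geq 4$.
In particular, $q \geq 8$.

If $h$ is even, then
\[
2t + \nu(d-3) \leq 2\sqrt q + \sqrt q(\sqrt q-3) < q,
\]
contradicting \eqref{Eq:Key}.

If $h$ is odd, then $q = p\sigma^2$.
Since $q \neq 2$, we have $3\sigma+1 < 2p\sigma$, and hence $n_q < p\sigma$ by \eqref{Eq:nq}.
Both $\nu$ and $\sigma$ belong to $\{1,p,p^2,\dots\}$, so $\nu \leq \sigma$.
Therefore
\[
2t + \nu(d-3) \leq (\sigma+2)n_q - 3\sigma \leq q+1,
\]
again contradicting \eqref{Eq:Key}.
\end{proof}

\section{Codewords on a set of lines}
\label{Sec:Lines}

We prove Theorem \ref{Thm:Lines} by removing the lines one at a time.
Let $\ml$ be a set of $n \geq 1$ lines of $\pg(2,q)$, and fix $\ell \in \ml$.
Let $P_1,\dots,P_k$ be the distinct points in which $\ell$ meets the other lines of $\ml$.
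Write $m_i = m_{P_i}$ and $\ell^\circ = \ell \setminus \{P_1,\dots,P_k\}$.

By a \emph{form on $\ell$} we mean a form over $\FF_q$ in two homogeneous coordinates on $\ell$.
Let $\alpha_i$ be a non-zero linear form on $\ell$ vanishing at $P_i$.
Note that $\sum_i (m_i-1) = n-1$, and put
\[
\Delta = \prod_{i=1}^k \alpha_i^{m_i-2}, \qquad e = \deg \Delta = n-1-k.
\]
The next lemma says that on $\ell^\circ$, a codeword of $\mc_\ml$ is a rational function with a pole of order at most $m_i-2$ at each $P_i$, and no other poles.

\begin{lm}
\label{Lm:Rational}
For every $c \in \mc_\ml$, there is a form $W$ of degree $e$ on $\ell$, possibly zero, such that $c(P) = W(P)/\Delta(P)$ for all $P \in \ell^\circ$.
\end{lm}

\begin{proof}
Choose coordinates such that $\ell$ is the line $Z=0$.
Let $E_j$ be the space of functions $\ell \to \FF_q$ induced by the forms of degree $j$ in $\FF_q[X,Y]$.
Its dimension is $\min\{j+1,q+1\}$.
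Let $Q$ be a product of $n-1$ linear forms over $\FF_q$ defining the other lines of $\ml$, scaled such that its restriction to $\ell$ is $\prod_i \alpha_i^{m_i-1}$.

We claim that the function $f : \ell \to \FF_q : P \mapsto c(P)Q(P)$ belongs to $E_{n-1}$.
If $n \geq q+1$, then $E_{n-1}$ contains every function, so suppose that $n \leq q$.
Let $H \in \FF_q[X,Y]$ be a form of degree $q-n$.
The product $c(P)Q(P)$ vanishes at all points outside $\ell$, so Lemma \ref{Lm:Orth} gives
\[
\sum_{P \in \ell} f(P)H(P) = \sum_{P \in \pts} c(P)\,(QH)(P) = 0.
\]
Thus $f \in E_{q-n}^\perp$, with respect to the standard dot product.
Lemma \ref{Lm:Orth} also shows that $E_{n-1} \subseteq E_{q-n}^\perp$.
Both spaces have dimension $n$, so they are equal, and the claim follows.

Let $W_0$ be a form of degree $n-1$ inducing $f$.
It vanishes at every $P_i$, because $Q$ does.
Hence $W_0 = W\alpha_1 \cdots \alpha_k$ for a form $W$ of degree $e$, and $c = W_0/Q = W/\Delta$ on $\ell^\circ$.
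\end{proof}

If $q=p$, then each pole allowed by Lemma \ref{Lm:Rational} is realised by an odd codeword.
This is a special case of the construction in \cite[Theorem 4.2]{ASW}.

\begin{lm}
\label{Lm:Odd}
Let $j \geq 1$, and let $\ell$ be one of $j+2$ given lines through a point $P$ of $\pg(2,p)$.
There is an odd codeword on these lines which equals $(\beta/\alpha)^j$ on $\ell \setminus \{P\}$, where $\alpha$ and $\beta$ are non-zero linear forms on $\ell$ with $\alpha(P) = 0 \neq \beta(P)$.
\end{lm}

\begin{proof}
Choose coordinates such that $P = (0,0,1)$, the line $\ell$ is $X=0$, and the other lines are $Y=dX$ with $d \in D$, where $|D| = j+1$.
The form
\[
Z^j \prod_{d \in \FF_p \setminus D} (Y-dX)
\]
has degree $p-1$, so it defines a codeword.
This codeword vanishes outside the given lines.
Its value at $(0,1,z)$ is $z^j$, and for $d \in D$ its value at $(1,d,z)$ is a non-zero constant times $z^j$.
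So it is an odd codeword, and it equals $(Z/Y)^j$ on $\ell \setminus \{P\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Lines}]
We use induction on $n$, the case $n=0$ being trivial.
Take $\ell \in \ml$ and keep the notation above.
The kernel of the restriction map $\rho : \mc_\ml \to \FF_p^{\ell^\circ}$ is $\mc_{\ml \setminus \{\ell\}}$.

\bigskip

(1) Let $U$ be the space of rational functions $W/\Delta$, where $W$ runs over the forms of degree $e$ on $\ell$.
It has dimension $e+1$.
For $1 \leq i \leq k$ and $1 \leq j \leq m_i-2$, choose $j+2$ lines of $\ml$ through $P_i$, including $\ell$, and let $c_{ij} \in \mc_\ml$ be the odd codeword from Lemma \ref{Lm:Odd}.
On $\ell^\circ$, it is given by a rational function $f_{ij} \in U$ with a pole of order exactly $j$ at $P_i$ and no other poles.
Comparing the orders of the poles shows that the $e$ functions $f_{ij}$ and the constant function $1$ are linearly independent.
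Hence they form a basis of $U$.

Let $c \in \mc_\ml$.
By Lemma \ref{Lm:Rational}, there are $\lambda, \lambda_{ij} \in \FF_p$ such that
\[
c - \lambda \chi_\ell - \sum_{i,j} \lambda_{ij}c_{ij}
\]
vanishes on $\ell^\circ$.
By induction, this codeword is built on $\ml \setminus \{\ell\}$.
So $c$ is built on $\ml$.

We have also shown that the image of $\rho$ consists exactly of the functions induced by $U$.
If $n \leq p+1$, then $|\ell^\circ| = p+1-k > e$, so no non-zero element of $U$ vanishes on all of $\ell^\circ$.
Therefore
\[
\dim \mc_\ml - \dim \mc_{\ml \setminus \{\ell\}} = e+1 = 1 + \sum_{i=1}^k (m_i-2).
\]
The dimension formula follows, since $\binom{m_i-1}2 - \binom{m_i-2}2 = m_i-2$.

\bigskip

(2) Let $c \in \mc_\ml$, and write $c = W/\Delta$ on $\ell^\circ$ as in Lemma \ref{Lm:Rational}.
Suppose that $c$ is not constant on $\ell^\circ$.
Then for each $a \in \FF_p$, the form $W - a\Delta$ is non-zero, so $c$ takes the value $a$ at most $e$ times on $\ell^\circ$.
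As all values of $c$ lie in $\FF_p$, we find that
\[
q+1-k \leq pe = p(n-1-k) \leq q-pk,
\]
which is impossible.
Hence $c$ takes a constant value $\lambda$ on $\ell^\circ$, and the induction hypothesis applies to $c - \lambda\chi_\ell \in \mc_{\ml \setminus \{\ell\}}$.
\end{proof}

\section{Small weight codewords}
\label{Sec:Small}

We can now prove the classification results from the introduction.

\bigskip

\noindent{\bf Theorem \ref{Thm:Prime}.} {\it
Let $p$ be prime and let $n$ be an integer with $0 \leq n \leq \frac{p+4}3$.
If $c \in \mc(2,p)$ and $\wt(c) < (n+1)(p+1-n)$, then $c$ is built on a set of $t \leq n$ lines, where $t(p+2-t) \leq \wt(c) \leq tp+1$.}

\begin{proof}
Let $\ml$ be the set of $t \leq n$ lines given by Theorem \ref{Thm:Cover}.
By Theorem \ref{Thm:Lines} (1), $c$ is built on $\ml$.
Each line of $\ml$ has at least $p+2-t$ points of $\supp(c)$ to itself, and $t$ lines cover at most $tp+1$ points.
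\end{proof}

\begin{proof}[Proof of Corollary \ref{Crl:Four}]
First consider a codeword whose support is covered by some lines through a point $P$.
If it is constant on $\ell \setminus \{P\}$ for one of these lines $\ell$, subtract the corresponding multiple of $\chi_\ell$ and discard $\ell$.
In the end, we have either an odd codeword on the remaining lines, or a codeword with support in $\{P\}$.
In the first case at least three lines remain, by Lemma \ref{Lm:Rational}.
In the second case the codeword is zero, by Lemma \ref{Lm:Orth}.

Now let $\wt(c) \leq 5p-16$.
By Theorem \ref{Thm:Prime} with $n=4$, $c$ is built on a set $\ml$ of at most four lines.
If these are concurrent, the previous paragraph shows that $c$ is of one of the three types.
If no three of them are concurrent, then $c$ is of type 1.
Otherwise $\ml$ has exactly one concurrent triple, and $c$ is the sum of a multiple of the fourth line and a codeword whose support is covered by that triple.
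Then $c$ is of type 1 or 2.

Finally, Example \ref{Ex:Grid} below with $n=4$ is a codeword of weight $5p-15$ whose support is not covered by four lines.
\end{proof}

\noindent{\bf Theorem \ref{Thm:NonPrime}.} {\it
Let $q=p^h$ with $h \geq 2$, and let $n$ be an integer with $0 \leq n \leq n_q$.
Every codeword of $\mc(2,q)$ of weight less than $(n+1)(q+1-n)$ is a linear combination of at most $n$ lines.}

\begin{proof}
If $h$ is even, then $n_q = \sqrt q \leq q/p$.
If $h \geq 3$ is odd, then $n_q < p\sigma \leq q/p$.
So Theorem \ref{Thm:Lines} (2) applies to the lines given by Theorem \ref{Thm:Cover}.
\end{proof}

\section{Tightness of the bounds}
\label{Sec:Sharp}

\subsection{Planes of prime order}

For $n=0$, a line shows that the bound on the weight in Theorem \ref{Thm:Prime} cannot be raised.
If $p \geq 7$, then grids show this for all other admissible $n$.

\begin{ex}
\label{Ex:Grid}
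Let $1 \leq n \leq p/2$, and take $A,B \subseteq \FF_p$ with $|A| = n+1$ and $|B| = p+1-n$.
The form
\[
X \prod_{a \in \FF_p \setminus A}(Y-aX) \prod_{b \in \FF_p \setminus B}(Z-bX)
\]
has degree $p-1$.
It defines a codeword with support $\{(1,a,b) : a \in A,\ b \in B\}$ and weight $(n+1)(p+1-n)$.
A line contains at most $|B|$ points of the support, so $n$ lines do not cover it.
\end{ex}

The range of $n$ is limited by curves with many rational points.
For curves of the kind appearing in the next two examples, see \cite{RVZ}.

\begin{ex}
\label{Ex:Fermat}
Let $p = 3m+1$, and let $c$ be the codeword defined by the form
\[
(X^m-Y^m)(Y^m-Z^m)(Z^m-X^m).
\]
The non-zero $m$-th powers in $\FF_p$ are the three cube roots of unity, and $(x,y,z) \in \supp(c)$ exactly when $x^m,y^m,z^m$ are distinct.
There are $2m$ such points on each coordinate axis, and $2m^2$ such points with $xyz \neq 0$.
Hence
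\[
\wt(c) = 2m(m+3) = \tfrac29(p-1)(p+8).
\]
The $2m^2$ points with $xyz \neq 0$ lie on the non-singular curve $X^m+Y^m+Z^m=0$, which meets each line in at most $m$ points.
So at least $2m$ lines are needed to cover $\supp(c)$.

Suppose that $p \geq 19$, and take $n = m+3 = \frac{p+8}3$.
Then $\wt(c) < (m+4)(2m-1) = (n+1)(p+1-n)$, while $2m>n$.
Thus the conclusion of Theorem \ref{Thm:Prime} fails for this $n$.
\end{ex}

For $p=3m+1$, Theorem \ref{Thm:Prime} applies to $n \leq m+1$.
This leaves only $n=m+2$, where the bound $(n+1)(p+1-n)$ is exactly the weight in Example \ref{Ex:Fermat}.
In that case, exceptions can occur at only one weight.

\begin{prop}
\label{Prop:Border}
Let $p = 3m+1 \geq 13$ be prime, and let $c \in \mc(2,p)$ with $\wt(c) < 2m(m+3)$.
Then either $c$ is built on at most $m+2$ lines, or $\wt(c) = (m+2)(2m+1)$ and $\supp(c)$ is the set of all $\FF_p$-rational points of an absolutely irreducible curve of degree $m+2$.
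\end{prop}

\begin{proof}
Apply Proposition \ref{Prop:Curve} with $n = m+2 \leq p/2$.
If all components are lines, we are done by Theorem \ref{Thm:Lines}.
A component of degree $d \geq 2$ has $\nu=1$, as $d<p$.
Then \eqref{Eq:Key} reads $2t+d \geq 3(m+2)$, so $d=t=m+2$ and the curve is absolutely irreducible.
It contains at least $(m+2)(2m+1)$ points of $\supp(c)$ by Proposition \ref{Prop:Curve}, and at most that many points of $\pg(2,p)$ by Corollary \ref{Crl:SV}.
\end{proof}

\begin{ex}
\label{Ex:13}
The second alternative occurs for $p=13$.
Let $c$ be defined by the form
\[
XYZ(X^3-Y^3)(Y^3-Z^3)(Z^3-X^3).
\]
Its support consists of the $54$ points $(x,y,z)$ for which $u=x^3$, $v=y^3$, $w=z^3$ are three distinct fourth roots of unity.
If $s$ is the remaining root, then $u+v+w=-s$ and $uv+vw+wu = s^2$, so
\[
u^2+v^2+w^2+uv+vw+wu = 0.
\]
This is the equation of a sextic curve in $x,y,z$.
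The curve has no $\FF_{13}$-rational point on $Z=0$, since $u/v$ would have order $3$ at such a point.
So it contains no line of $\pg(2,13)$, and every line has at most $6$ points of $\supp(c)$.
Hence at least $9$ lines are needed to cover $\supp(c)$, although $54 < (n+1)(p+1-n) = 56$ for $n = 6 = \frac{p+5}3$.
\end{ex}

\subsection{Planes of non-prime order}

If $q$ is a square, then the characteristic function of a Hermitian curve is a codeword \cite{BBW}.
Its weight is $q\sqrt q+1 = (n_q+1)(q+1-n_q)$, and it takes at least $q-\sqrt q+1$ lines to cover its support.
So Theorem \ref{Thm:NonPrime} is tight for every square $q$.
For $h=3$, we compare it with an odd codeword.

\begin{ex}
\label{Ex:Trace}
Let $h \geq 2$, and let $\Tr : \FF_q \to \FF_p$ be the trace.
Let $H(X,Y)$ be a product of $q-1-\frac qp$ linear forms over $\FF_q$ defining distinct lines through $(0,0,1)$, and put
\[
c(x,y,z) = \Tr\big(H(x,y)\,z^{q/p}\big).
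\]
Consider a monomial $X^aY^bZ^{q/p}$ of $HZ^{q/p}$.
Since $a+b = q-1-\frac qp$, the base $p$ digits of $a$, $b$, and $q/p$ add up to $p-1$ in each of the $h$ positions.
As a function on $\FF_q^3$, the $p$-th power of a monomial is obtained by shifting the digits of each exponent cyclically, and this preserves the property just stated.
Hence $c$ is given by a form of degree $q-1$, and $c \in \mc(2,q)$ by Result \ref{Res:DGM}.

On each of the other $\frac qp+2$ lines through $(0,0,1)$, with that point removed, $c$ takes every value of $\FF_p$ exactly $q/p$ times.
So $\wt(c) = (\frac qp+2)(q-\frac qp)$.
A linear combination of $k$ lines is constant on at least $q+1-k$ points of any line.
Therefore $c$ is not a linear combination of fewer than $q-\frac qp$ lines.
\end{ex}

For $q=p^3$, we have $n_q = p^2-2p+O(1)$.
Thus the largest bound in Theorem \ref{Thm:NonPrime} and the weight in Example \ref{Ex:Trace} are both $p^5 - O(p^4)$.

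\section{Conclusion and open problems}
\label{Sec:Conclusion}

We have shown that lines and odd codewords account for all codewords of $\mc(2,p)$ up to weight about $2p^2/9$, and that for $p \equiv 1 \pmod 3$ curves of higher degree enter at that weight.
The following questions are not settled by our arguments.

\begin{enumerate}
\item Does the second alternative of Proposition \ref{Prop:Border} occur for any prime $p>13$?
If not, then Example \ref{Ex:Fermat} marks the exact threshold for all primes $p \equiv 1 \pmod 3$ with $p \geq 19$.
\item We know no analogue of Example \ref{Ex:Fermat} for $p \equiv 2 \pmod 3$.
Does Theorem \ref{Thm:Prime} hold for substantially larger $n$ for these primes?
By Proposition \ref{Prop:Curve}, a counterexample with $n \leq p/2$ requires an absolutely irreducible curve of degree $d$, with $2 \leq d \leq n$, that has at least $d(p+2-n)$ rational points.
\item For odd $h \geq 5$, there is a gap between the bound of about $q\sqrt{pq}$ in Theorem \ref{Thm:NonPrime} and the weight of order $q^2/p$ in Example \ref{Ex:Trace}.
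What is the correct order of magnitude?
\end{enumerate}

\end{document}
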